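\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa^+}
\newcommand{\kam}{\varkappa^-}
\newcommand{\kape}{\varkappa^+_\varepsilon}
\newcommand{\kame}{\varkappa^-_\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RE}{\operatorname{Re}}

\title{A short proof of pattern formation\\ in the doubly-nonlocal Fisher--KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

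\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Kuehn and Tkachov on periodic stationary solutions
that bifurcate from the positive constant state of the doubly-nonlocal
Fisher--KPP equation. We derive it, under the original assumptions, from a
single application of the contraction principle. An algebraic identity gives
the amplitude of a solution explicitly in terms of its normalized profile, so
no reduced bifurcation equation has to be expanded or solved. The same identity
shows that, near the critical parameters, a small non-constant solution of a
given period exists exactly when the fundamental mode is linearly unstable. We
also provide kernels for which all assumptions can be checked by hand.
\end{abstract}

\section{Introduction}

Our purpose is to give an elementary construction of periodic solutions to the
stationary doubly-nonlocal Fisher--KPP equation
\begin{equation}\label{eq:basic}
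  \kap (a^+\ast u)(x)-m\,u(x)-\kam u(x)\,(a^-\ast u)(x)=0,\qquad x\in\R .
\end{equation}
Here $\kap>m>0$ and $\kam>0$ are constants, the probability densities $a^+$ and
$a^-$ describe dispersal and competition, and $\ast$ is convolution on $\R$.
The equation belongs to the Bolker--Pacala model of spatial ecology \cite{BP};
see \cite{FM} for its derivation and \cite{FKT} for the dynamics. Its positive
constant solution is
\[
  \theta:=\frac{\kap-m}{\kam}.
\]

If dispersal is modelled by the Laplacian, the observation that nonlocal
competition can generate patterns goes back to Britton \cite{Bri}. In that
setting, periodic solutions were obtained by degree theory in \cite{HR} and,
with their asymptotics, by a center manifold reduction in \cite{FH}. For
\eqref{eq:basic}, Kuehn and Tkachov \cite[Theorem~3.1]{KT} found a
two-parameter family of periodic solutions near $\theta$ and computed its
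leading term. They use a Lyapunov--Schmidt reduction to a two-dimensional
kernel: one implicit function is constructed and expanded to second order, and
the reduced equation is then solved by a second use of the implicit function
theorem. Another standard route is to apply the Crandall--Rabinowitz theorem
\cite{CR} to even functions; see \cite{NNI} for a recent nonlocal example. It
gives, for one fixed period, a curve of solutions parametrized by the
amplitude. To reach the result of \cite{KT} one must still expand the
bifurcation parameter to second order along this curve, invert the expansion,
and make every step uniform in the period.

In this paper we replace these steps by one fixed point equation. In Fourier
variables, \eqref{eq:basic} says that a multiplier applied to $v=u-\theta$
equals a quadratic expression $Q(v)$. Write $v=sf$, where the profile $f$ is
close to $\phi=2\cos x$. Since $Q(\phi)$ has no first harmonic, the equation for
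the first harmonic becomes the \emph{exact} relation $s^2N(f)=\lambda$. Here
$\lambda$ is the linear growth rate of that harmonic and $N$ is an explicit
cubic polynomial. Eliminating $s$ leaves
\begin{equation}\label{eq:idea}
  f=\phi+\sqrt{\lambda/N(f)}\;RQ(f),
\end{equation}
where $R$ inverts the multiplier on the other harmonics. The right-hand side is
a constant plus $\sqrt\lambda$ times a Lipschitz map, so it is a contraction for
small $\lambda$. The amplitude is read off from $N(\phi)$. No map between
function spaces is differentiated, and uniformity in the period comes from a
single lower bound on the multiplier.

Several ingredients are classical. Separating the critical mode from the others
is common to all the reductions above, and $N(\phi)$ is the usual cubic
coefficient computed in \cite{FH,KT}. The ansatz $v=s(\phi+\dots)$ is that of
\cite{CR}. Keller and Langford \cite{KL} construct bifurcating solutions by
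iteration, with the amplitude prescribed and the parameter as an unknown.
Correcting the size of each iterate by a functional of its shape is the idea of
Petviashvili's numerical method \cite{Pet}, which is analysed near periodic
waves in \cite{LP}. For absolutely convergent Fourier series in a bifurcation
problem, see for instance \cite{BJ}. Our contribution is the closed form
\eqref{eq:idea}, in which the parameters are prescribed and the amplitude has
been eliminated. No result of these papers is used in the proofs.

Section~\ref{sec:assumptions} lists the assumptions of \cite{KT} and passes to
Fourier series. Section~\ref{sec:existence} contains the theorem and its proof.
The last two sections are not needed for that proof.
Section~\ref{sec:example} gives an explicit example, and
Section~\ref{sec:nonexistence} shows that our construction misses no small
periodic solution. The stability question, also studied in \cite{KT}, is not
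considered here.

\section{Assumptions}\label{sec:assumptions}

We keep the notation and the numbering of assumptions from \cite{KT}. For some
$C,\xi>0$, let
\begin{equation}\tag{A1}\label{A1}
  \kap>m,\quad a^\pm(-x)=a^\pm(x),\quad \int_\R x^2a^\pm(x)\dd x<\infty,\quad
  a^\pm(x)\le\frac{C}{1+|x|^{1+\xi}} .
\end{equation}
The Fourier transforms $\widehat{a^\pm}(p)=\int_\R a^\pm(x)\e^{-\ii px}\dd x$
are then real, even, of class $C^2$, and bounded in modulus by
$\widehat{a^\pm}(0)=1$. From now on, the coefficients $\kap,\kam$ in
\eqref{eq:basic} are replaced by
\[
  \kape:=(1+\eps)\kap,\qquad \kame:=\Big(1+\eps\frac{\kap}{\kap-m}\Big)\kam .
\]
As $\kame\theta=\kape-m$, the equation for $w=u-\theta$ is
\begin{equation}\label{eq:shifted}
  \kape\,a^+\ast w-(\kape-m)\,a^-\ast w-\kape w=\kame\,w\,(a^-\ast w).
\end{equation}
Its left-hand side multiplies $\e^{\ii px}$ by
\[
  \alpha(\eps,p):=\kape\,\widehat{a^+}(p)-(\kape-m)\,\widehat{a^-}(p)-\kape .
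\]
We suppose that, for some $k_c>0$,
\begin{align}
  \alpha(0,k_c)&=0,\tag{A2}\label{A2}\\
  \alpha(0,jk_c)&\ne0\quad\text{for } j\in\Z\setminus\{\pm1\},\tag{A3}\label{A3}\\
  \partial_p\alpha(0,k_c)&=0,\tag{A4}\label{A4}\\
  \partial_p^2\alpha(0,k_c)&<0.\tag{A5}\label{A5}
\end{align}
Solutions will have wave number $k=k_c+\delta$, where $\eps>0$ and
\begin{equation}\tag{A6}\label{A6}
  \frac{\delta^2}{\eps}<
  \frac{2\,\partial_\eps\alpha(0,k_c)}{-\partial_p^2\alpha(0,k_c)} .
\end{equation}
Equivalently,
\[
  \Omega(\eps,\delta):=\partial_\eps\alpha(0,k_c)\,\eps
  +\tfrac12\,\partial_p^2\alpha(0,k_c)\,\delta^2>0 .
\]
The last assumption is
\begin{equation}\tag{A7}\label{A7}
  \omega:=(\kam)^2\,\widehat{a^-}(k_c)
  \bigg(\frac{\widehat{a^-}(k_c)+\widehat{a^-}(2k_c)}{\alpha(0,2k_c)}
  +\frac{2+2\,\widehat{a^-}(k_c)}{\alpha(0,0)}\bigg)>0 .
\end{equation}

Let $W$ be the Banach algebra of functions $f=\sum_{j\in\Z}f_j\e^{\ii jx}$ with
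$\|f\|:=\sum_j|f_j|<\infty$. Thus $\|fg\|\le\|f\|\,\|g\|$ and
$\sup|f|\le\|f\|$. The real even functions, those with $f_j=f_{-j}\in\R$, form
a closed real subalgebra $X$. Suppressing the dependence on $(\eps,\delta)$, we
put
\[
  \alpha_j:=\alpha(\eps,jk),\qquad b_j:=\widehat{a^-}(jk),\qquad
  (Mf)_j:=b_jf_j,
\]
\[
  B(f,g):=\tfrac12\kame\,(f\,Mg+g\,Mf),\qquad Q(f):=B(f,f).
\]
The map $B$ is symmetric and bilinear, it preserves $X$, and
\begin{equation}\label{eq:B}
  \|B(f,g)\|\le|\kame|\,\|f\|\,\|g\|,\qquad Q(f)-Q(g)=B(f+g,f-g).
\end{equation}
By \eqref{eq:shifted}, for $v\in W$ the function $u(x)=\theta+v(kx)$ solves
\eqref{eq:basic} if and only if
\begin{equation}\label{eq:fourier}
  \alpha_jv_j=Q(v)_j\qquad\text{for all } j\in\Z .
\end{equation}

\begin{lem}\label{lem:gap}
Let \eqref{A1} and \eqref{A3} hold. There are $c>0$ and a bounded
neighbourhood $U$ of $(0,0)$ such that $|\alpha_j|\ge c$ for all $j\ne\pm1$ and
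all $(\eps,\delta)\in U$.
\end{lem}

\begin{proof}
Take $U$ so small that $k\ge k_c/2$ and $\kape\ge m$. By the Riemann--Lebesgue
lemma there is $J$, independent of $k$, with $|\widehat{a^\pm}(jk)|\le\frac14$
for $|j|\ge J$. For such $j$ we get $\alpha_j\le-\kape/2\le-m/2$. The finitely
many remaining $\alpha_j$, $j\ne\pm1$, are continuous in $(\eps,\delta)$ and
non-zero at $(0,0)$.
\end{proof}

For $(\eps,\delta)\in U$ we can therefore define an operator $R$ on $W$, which
has norm at most $1/c$ and preserves $X$, by
\[
  (Rf)_j:=f_j/\alpha_j\quad(j\ne\pm1),\qquad (Rf)_{\pm1}:=0 .
\]

\section{Existence of periodic solutions}\label{sec:existence}

The next statement contains \cite[Theorem~3.1]{KT}.

\begin{thm}\label{thm:main}
Assume \eqref{A1}--\eqref{A5} and \eqref{A7}. There is $\eps_0>0$ such that,
for every $\eps\in(0,\eps_0]$ and every $\delta$ satisfying \eqref{A6},
equation \eqref{eq:basic} with coefficients $\kape,\kame$ has a positive,
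continuous, even, $\frac{2\pi}{k_c+\delta}$-periodic solution
\begin{equation}\label{eq:expansion}
  u_{\eps,\delta}(x)=\theta+2\sqrt{\frac{\Omega(\eps,\delta)}{\omega}}\,
  \cos\big((k_c+\delta)x\big)+o(\eps^{1/2}),\qquad \eps\to0 .
\end{equation}
The remainder is uniform in $x$ and $\delta$. Whenever
$\alpha(\eps,k_c+\delta)>0$, this solution is non-constant and
$\frac{2\pi}{k_c+\delta}$ is its minimal period.
\end{thm}

\begin{proof}
Let $(\eps,\delta)\in U$; we will shrink $U$ finitely many times. All constants
are independent of $(\eps,\delta)$. Set
\[
  \phi:=\e^{\ii x}+\e^{-\ii x},\qquad N(f):=B\big(f+\phi,\,RQ(f)\big)_1 ,
\]
where the subscript denotes the first Fourier coefficient. Note that $N$ is real
on $X$.

\medskip\noindent\emph{Step 1: an identity for the amplitude.}
Suppose that $s\in\R$ and $f\in W$ satisfy
\begin{equation}\label{eq:profile}
  f=\phi+s\,RQ(f).
\end{equation}
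Then $f_{\pm1}=1$, and $v=sf$ satisfies \eqref{eq:fourier} for all $j\ne\pm1$.
The function $Q(\phi)=\kame b_1(2+\e^{2\ii x}+\e^{-2\ii x})$ has no first
harmonic. Hence, by \eqref{eq:B} and \eqref{eq:profile},
\[
  Q(f)_1=\big(Q(f)-Q(\phi)\big)_1=B(f+\phi,f-\phi)_1=s\,N(f),
\]
and therefore
\begin{equation}\label{eq:amplitude}
  \alpha_1v_1-Q(v)_1=s\,\big(\alpha_1-s^2N(f)\big).
\end{equation}
For $f\in X$ the equations with $j=1$ and $j=-1$ coincide. So $v=sf$ solves
\eqref{eq:fourier} as soon as $f\in X$, \eqref{eq:profile} holds, and the
right-hand side of \eqref{eq:amplitude} vanishes.

\medskip\noindent\emph{Step 2: $N$ is positive near $\phi$.}
The function $g=RQ(\phi)$ has $g_0=2\kame b_1/\alpha_0$,
$g_{\pm2}=\kame b_1/\alpha_2$, and no other harmonics. Thus
\begin{equation}\label{eq:Nphi}
  N(\phi)=\kame\big((1+b_1)g_0+(b_1+b_2)g_2\big)
  =(\kame)^2\,b_1\Big(\frac{2+2b_1}{\alpha_0}+\frac{b_1+b_2}{\alpha_2}\Big).
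\end{equation}
This tends to $\omega$ as $(\eps,\delta)\to(0,0)$, so we may assume
$N(\phi)\ge3\omega/4$ on $U$. By \eqref{eq:B} and $\|R\|\le1/c$, the maps $RQ$
and $N$ are bounded and Lipschitz on the ball $\|f-\phi\|\le1$ of $W$, with a
constant $L$ independent of $(\eps,\delta)$. With $r:=\min\{1,\omega/(4L)\}$ we
obtain
\begin{equation}\label{eq:Npos}
  \RE N(f)\ge\omega/2\qquad\text{on } D:=\{f\in W:\|f-\phi\|\le r\}.
\end{equation}

\medskip\noindent\emph{Step 3: the fixed point.}
By Step~2, the map $G(f):=N(f)^{-1/2}RQ(f)$ from $D\cap X$ to $X$ is bounded and
Lipschitz, with a constant $K$ independent of $(\eps,\delta)$. Let
$\lambda:=\max\{\alpha_1,0\}$. By \eqref{A2} we may assume
$K\sqrt\lambda\le r/2$ on $U$. Then
\[
  f\mapsto\phi+\sqrt\lambda\,G(f)
\]
maps $D\cap X$ into itself and has Lipschitz constant at most $\frac12$. Let $f$
be its fixed point and put $s:=\sqrt{\lambda/N(f)}$. Then \eqref{eq:profile}
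holds. Moreover $s^2N(f)=\alpha_1$ if $\alpha_1>0$, and $s=0$ otherwise. By
Step~1, $u_{\eps,\delta}(x):=\theta+sf(kx)$ solves \eqref{eq:basic}. If
$\alpha_1>0$, the first Fourier coefficient of $sf$ is $s>0$, so the minimal
period is $2\pi/k$.

Since $\|f-\phi\|\le K\sqrt\lambda$, we have $N(f)=N(\phi)+\cO(\sqrt\lambda)$.
Consequently, uniformly in $x$,
\begin{equation}\label{eq:sharp}
  u_{\eps,\delta}(x)=\theta+2\sqrt{\lambda/N(\phi)}\,\cos(kx)+\cO(\lambda).
\end{equation}
In particular $u_{\eps,\delta}>0$ if $U$ is small.

\medskip\noindent\emph{Step 4: the expansion.}
Under \eqref{A6} we have $\delta^2=\cO(\eps)$, so $(\eps,\delta)\in U$ for all
small $\eps$. As $\alpha$ is affine in $\eps$ and $C^2$ in $p$, assumptions
\eqref{A2} and \eqref{A4} give
\[
  \alpha_1=\alpha(0,k_c+\delta)+\eps\,\partial_\eps\alpha(0,k_c+\delta)
  =\Omega(\eps,\delta)+o(\eps),
\]
uniformly in $\delta$. Because $\Omega>0$, also $\lambda=\Omega+o(\eps)$. Hence
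$\lambda=\cO(\eps)$ and $\lambda/N(\phi)=\Omega/\omega+o(\eps)$. Now
\eqref{eq:expansion} follows from \eqref{eq:sharp} and the inequality
$|\sqrt y-\sqrt z|\le\sqrt{|y-z|}$.
\end{proof}

\begin{rem}\label{rem:edge}
Under \eqref{A6}, our remainder $o(\eps^{1/2})$ is the same as the remainder
$o(\eps^{1/2}+|\delta|)$ in \cite{KT}. For each fixed $\eta>0$, Step~4 shows
that $u_{\eps,\delta}$ is non-constant when $\Omega\ge\eta\eps$ and $\eps$ is
small. At the very edge of the region \eqref{A6}, where $\Omega=o(\eps)$, it can
happen that $\alpha(\eps,k_c+\delta)\le0$, and then $u_{\eps,\delta}\equiv\theta$.
No proof can avoid this. Example~\ref{ex} shows that such parameters occur, and
Proposition~\ref{prop:non} shows that $\theta$ is then the only solution of
period $\frac{2\pi}{k_c+\delta}$ close to $\theta$.
\end{rem}

\section{Example}\label{sec:example}

In the examples of \cite{KT}, condition \eqref{A7} is checked graphically. For
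the following kernels everything can be computed exactly.

\begin{exmp}\label{ex}
Let $\kap=27$, $m=2$, $\kam>0$, and
\[
  a^+(x)=\frac1{2l}\,\e^{-|x|/l}\quad\text{with } l^2=\tfrac38,\qquad
  a^-(x)=\tfrac14\,x^2\e^{-|x|}.
\]
Then \eqref{A1} holds. With $q=p^2$ we have $\widehat{a^+}(p)=8/(8+3q)$ and
$\widehat{a^-}(p)=(1-3q)/(1+q)^3$, so that
\[
  \alpha(\eps,p)=\frac{27\eps\,P_1(q)-(3q-2)^2P_2(q)}{(8+3q)(1+q)^3},\qquad
  \begin{aligned}
    P_1(q)&=-8+18q-9q^3-3q^4,\\
    P_2(q)&=50+39q+9q^2 .
  \end{aligned}
\]
This gives \eqref{A2}--\eqref{A5} with $k_c^2=\frac23$. Next,
\[
  \widehat{a^-}(k_c)=-\tfrac{27}{125},\qquad
  \widehat{a^-}(2k_c)=-\tfrac{189}{1331},\qquad
  \alpha(0,0)=-25,\qquad \alpha(0,2k_c)<-9 .
\]
The first fraction in \eqref{A7} is thus less than $0.04$, and the second is
less than $-0.06$. As $\widehat{a^-}(k_c)<0$, we conclude that $\omega>0$.

Finally, $P_1(\frac23)=\frac{20}{27}>0$. So, for small $\delta$,
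\[
  \alpha(\eps,k_c+\delta)>0\iff\eps>h(k_c+\delta)\,\delta^2,\qquad
  h(p):=\frac{(p+k_c)^2P_2(p^2)}{3P_1(p^2)},
\]
whereas \eqref{A6} reads $\eps>h(k_c)\delta^2=96\,\delta^2$. Since
\[
  \frac{h'(k_c)}{h(k_c)}=\frac1{k_c}+2k_c\Big(\frac{51}{80}-\frac{33}{10}\Big)
  =-\frac{153}{40}\,k_c<0,
\]
the range $96\,\delta^2<\eps\le h(k_c+\delta)\,\delta^2$ is non-empty for every
small $\delta<0$. In this range \eqref{A6} holds and
$\alpha(\eps,k_c+\delta)\le0$.
\end{exmp}

\section{On nonexistence of other small solutions}\label{sec:nonexistence}

Steps 1--3 produce $u_{\eps,\delta}$ for all $(\eps,\delta)\in U$, whether or not
\eqref{A6} holds. Reading Step~1 backwards shows that there are no further
solutions near $\theta$. For a periodic function $w$, let $|w|_2$ be its root
mean square over a period.

\begin{prop}\label{prop:non}
Assume \eqref{A1}--\eqref{A3} and \eqref{A7}. There is $\rho>0$ with the
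following property. If $|\eps|,|\delta|\le\rho$, and $u$ is a bounded, real,
$\frac{2\pi}{k_c+\delta}$-periodic solution of \eqref{eq:basic} with
$0<|u-\theta|_2\le\rho$, then $\alpha(\eps,k_c+\delta)>0$ and $u$ is a translate
of $u_{\eps,\delta}$.
\end{prop}

\begin{proof}
Let $w=u-\theta$, $v(x)=w(x/k)$ and $T=2\pi/k$. Below, $C$ denotes constants
independent of small $\rho$. We first check that $v$ is small in $W$. The
$T$-periodic functions $T\sum_{n\in\Z}a^\pm(\cdot+nT)$ are bounded by $C$ thanks
to \eqref{A1}, and their Fourier coefficients are $\widehat{a^\pm}(jk)$. By the
inequalities of Bessel and Cauchy--Schwarz, the functions
$g^\pm(x):=(a^\pm\ast w)(x/k)$ lie in $W$ and $\|g^\pm\|\le C\rho$. Equation
\eqref{eq:shifted} takes the form
\[
  (\kape+\kame g^-)\,v=\kape g^+-(\kape-m)\,g^- .
\]
For small $\rho$ the first factor is inverted in $W$ by a Neumann series. So
$v\in W$ and $\|v\|\le C\rho$.

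After a translation, $v_1=v_{-1}=s\ge0$, and \eqref{eq:fourier} gives
$v=s\phi+RQ(v)$. For small $\rho$ we have
$\|RQ(v)\|\le C\|v\|^2\le\frac12\|v\|$, whence $0<\|v\|\le4s$. The function
$f=v/s$ thus satisfies \eqref{eq:profile} and $\|f\|\le4$. It follows that
$\|f-\phi\|\le Cs\le C\rho$, so $f\in D$ for small $\rho$. Now
\eqref{eq:amplitude} and \eqref{eq:Npos} yield
\[
  \alpha_1=s^2N(f)=s^2\RE N(f)>0 .
\]
Therefore $f$ is a fixed point of
$g\mapsto\phi+\sqrt{\alpha_1/\RE N(g)}\,RQ(g)$. By the estimates of Steps 2 and
3, this map is a contraction on all of $D$ when $\rho$ is small. It agrees on
$D\cap X$ with the map of Step~3, so $f$ and $s$ are the ones found there.
\end{proof}

\end{document}
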